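# Unbounded injective resolutions beyond Roos' axiom: a convergence theorem and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herbera, Pitsch, Saorín and Virili showed that Spaltenstein's construction gives DG-injective resolutions under Roos' axiom (Ab.4\*)-k, and that it can fail without that axiom. We prove that its transfinite iteration converges under a much weaker hypothesis, which holds in every complete abelian category with enough injectives and a generator. We also construct a bicomplete AB5 category with an injective cogenerator in which DG-injective resolutions do not always exist and whose derived category is not locally small. This answers their question (Q.1) and Gillespie's question in the negative.

## 1. Introduction

Let $\mathcal A$ be a complete abelian category with enough injectives. A complex $J$ is *K-injective* if $\mathrm{Hom}^\bullet(Z,J)$ is acyclic for every acyclic $Z$. It is *DG-injective* if, in addition, its terms are injective. A *DG-injective resolution* of $X$ is a quasi-isomorphism from $X$ to a DG-injective complex. The category $\mathcal A$ is (Ab.4\*)-$k$ if the derived products $\prod^{(p)}$ vanish for $p>k$.

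### Previous results

DG-injective resolutions are known to exist in the following cases.

1. $\mathcal A$ is (Ab.4\*)-$k$ for some $k$ ([CNPS, Theorem 6.4], [HPSV, Theorem 2.10]). Here Spaltenstein's construction [Sp] produces them.
2. $\mathcal A$ is a Grothendieck category (Joyal; [AJS], [Ho], [Se]). Here the constructions of Spaltenstein, Cartan–Eilenberg, Saneblidze and Ding–Yang can all fail [HPSV].
3. $\mathcal A^{\mathrm{op}}$ satisfies a smallness condition, such as local presentability ([CH, Theorem 2.2], [PS]).

Question (Q.1) of [HPSV] asks whether they always exist, and (Q.2) asks for a step-by-step construction. That paper also leaves open whether $D(\mathcal A)$ is always locally small.

For a class $\mathcal X$ of objects, let $\widetilde{\mathcal X}$ be the class of acyclic complexes with cocycle objects in $\mathcal X$. For a cotorsion pair $(\mathcal X,\mathcal Y)$, let $\mathrm{dg}\mathcal Y$ consist of the complexes $Y$ with terms in $\mathcal Y$ such that $\mathrm{Hom}^\bullet(Z,Y)$ is acyclic for all $Z\in\widetilde{\mathcal X}$. Define $\mathrm{dg}\mathcal X$ dually. *Gillespie's question* [HPSV, Question 6.1] asks whether $(\widetilde{\mathcal X},\mathrm{dg}\mathcal Y)$ and $(\mathrm{dg}\mathcal X,\widetilde{\mathcal Y})$ are complete for every complete hereditary cotorsion pair in a bicomplete abelian category. This is known under exactness or Roos-type conditions on products and coproducts ([YD], as corrected in [HPSV, Proposition 8.6]).

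### New results

For a chain map $u:C\to J$, let $\mathrm{Fib}(u)$ be the complex with terms $C^n\oplus J^{n-1}$ and differential $d(c,y)=(dc,\,uc-dy)$.

**Definition.** A *killing tower* on a complex $X$ is an inverse system $(C_\alpha)$, indexed by the ordinals, such that

$$C_0=X,\qquad C_{\alpha+1}=\mathrm{Fib}(u_\alpha:C_\alpha\to J_\alpha),\qquad C_\lambda=\varprojlim_{\alpha<\lambda}C_\alpha\quad(\lambda\text{ a limit}),$$

where each $u_\alpha$ is monic on cohomology. The tower is *injective* if every $J_\alpha$ is DG-injective.

Then $C_\beta=\mathrm{Fib}(\eta_\beta)$ for a canonical chain map $\eta_\beta:X\to I_\beta$, where $I_\beta^n=\prod_{\alpha<\beta}J_\alpha^n$ (see §2). Both Spaltenstein's construction and the Ding–Yang step supply suitable maps $u_\alpha$.

**Definition.** Let $\mathcal P$ be an isomorphism-closed class of objects containing $0$. An object $G\in\mathcal P$ *controls* $\mathcal P$ if all copowers $G^{(\Lambda)}$ exist and, for every $P\in\mathcal P$:

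- **(P1)** the kernel of every epimorphism $G^{(\Lambda)}\to P$ lies in $\mathcal P$;
- **(P2)** for every epimorphism $N\to P$ in $\mathcal A$, some composite $G^{(\Lambda)}\to N\to P$ is an epimorphism.

**Theorem A.** *Let $\mathcal A$ be a complete abelian category with enough injectives. Suppose there are an integer $k\ge0$ and a Serre subcategory $\mathcal T$, controlled by some object, such that $\prod^{(p)}_mA_m\in\mathcal T$ for all $p>k$ and all countable families $(A_m)$ in $\mathcal A$. Then, for every injective killing tower on any complex $X$, some $\eta_\lambda:X\to I_\lambda$ is a DG-injective resolution.*

*The hypothesis holds in each of the following cases:*

1. *$\mathcal A$ is (Ab.4\*)-$k$. Here $\mathcal T=0$, and $\lambda=\omega$ works.*
2. *$\mathcal A$ has a generator. Here $\mathcal T=\mathcal A$.*

Theorem A contains the first two known existence theorems, and it removes AB5 from the second. The convergence statement is new even for Grothendieck categories. For these it answers (Q.2), provided that transfinitely many steps are allowed: one stops as soon as $C_\lambda$ is acyclic. We give no formula for $\lambda$ in case 2.

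**Corollary B.** *Under the hypotheses of Theorem A, the K-injective complexes form the smallest strictly full triangulated subcategory of $K(\mathcal A)$ that contains the injective objects and is closed under products. In particular, any injective cogenerator of a Grothendieck category generates the derived category as a triangulated category with products.*

The last assertion was known only under Vopěnka's principle [PS, Theorem 8.9].

**Corollary C.** *Let $(\mathcal X,\mathcal Y)$ be a complete hereditary cotorsion pair in a bicomplete abelian category. If the category has a generator, then $(\widetilde{\mathcal X},\mathrm{dg}\mathcal Y)$ is complete. If it has a cogenerator, then $(\mathrm{dg}\mathcal X,\widetilde{\mathcal Y})$ is complete.*

The next theorem shows that these hypotheses cannot simply be deleted.

**Theorem D.** *There exist a bicomplete, well-powered AB5 abelian category $\mathcal B$ with an injective cogenerator, and a simple object $S$, such that the complex*

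$$X=(\cdots\xrightarrow{0}S\xrightarrow{0}S\xrightarrow{0}S\xrightarrow{0}\cdots)$$

*has the following properties.*

1. *There is no quasi-isomorphism from $X$ to a complex of injectives.*
2. *The morphisms $S\to X$ in $D(\mathcal B)$ form a proper class.*

*Hence (Q.1) and Gillespie's question have negative answers. Moreover, $X$ has no K-injective resolution, and $\mathrm{Ch}(\mathcal B)$ has no model structure whose weak equivalences are the quasi-isomorphisms.*

Freyd's example of a derived category that is not locally small (see [CN]) has proper classes of extensions. That is impossible when there are enough injectives, so Theorem D needs a different mechanism.

Finally, [HPSV, Corollary 7.16] constructs the model structure relative to an injective class $\mathcal I$ under a relative Roos axiom. Without that axiom, its existence depends on set theory even for modules.

**Theorem E.**

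1. *Suppose there is no measurable cardinal. Let $R=\mathbb Z[\varepsilon]/(\varepsilon^2,2\varepsilon)$, and let $\mathcal I$ be the class of summands of powers of $R$. Then the $\mathcal I$-injective model structure on $\mathrm{Ch}(\mathrm{Mod}\,R)$ does not exist.*
2. *Under Vopěnka's principle, the $\mathcal I$-injective model structure exists for every injective class in every locally presentable abelian category.*

*Thus, if Vopěnka's principle is consistent, existence for the pair $(R,\mathcal I)$ in part 1 is independent of ZFC.*

**Conventions.** We work in Gödel–Bernays set theory with global choice, which is conservative over ZFC. Abelian categories have Hom-sets, and factorizations in model categories need not be functorial. We write $[Z,C]=H^0\mathrm{Hom}^\bullet(Z,C)$.

## 2. Killing towers

In §§2–4, $\mathcal A$ is a complete abelian category. We use three standard facts.

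**(F1)** Let $(L_\alpha)$ be a well-ordered inverse system of complexes of abelian groups, continuous at limit ordinals. If each $L_{\alpha+1}\to L_\alpha$ is a surjective quasi-isomorphism, then so is each $L_\beta\to L_0$. Indeed, surjective quasi-isomorphisms are characterized by a right lifting property.

**(F2)** For a countable tower $(D_m)$ of degreewise split epimorphisms in $\mathrm{Ch}(\mathcal A)$, the sequence

$$0\to\varprojlim D_m\to\prod D_m\xrightarrow{1-t}\prod D_m\to0$$

is degreewise split exact, where $t$ is induced by the transition maps [HPSV, Lemma 2.4].

**(F3)** A decreasing chain of subsets of a set, indexed by all ordinals, is eventually constant.

Consider a killing tower. The connecting map of

$$0\to J_\alpha[-1]\to C_{\alpha+1}\to C_\alpha\to0$$

is $H^*(u_\alpha)$, which is monic. Therefore

$$C_{\alpha+1}\to C_\alpha\ \text{ is zero on cohomology.}\tag{1}$$

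As a graded object, $C_\beta=X\times\prod_{\alpha<\beta}J_\alpha[-1]$, and the transition maps are the projections. In particular, they are degreewise split epimorphisms.

Put $K_\beta=\ker(C_\beta\to X)$ and $I_\beta=K_\beta[1]$. The off-diagonal component of the differential of $C_\beta$ is a chain map $\eta_\beta:X\to I_\beta$, and $C_\beta=\mathrm{Fib}(\eta_\beta)$. These maps are compatible as $\beta$ varies. The map $\eta_\beta$ is a quasi-isomorphism exactly when $C_\beta$ is acyclic.

**Lemma 1.** *Suppose $\mathrm{Hom}^\bullet(Z,J_\alpha)$ is acyclic for all $\alpha$. Then, for all $\beta$, the map $[Z,C_\beta]\to[Z,X]$ is bijective and $\mathrm{Hom}^\bullet(Z,K_\beta)$ is acyclic. In particular, in an injective killing tower every $I_\beta$ is DG-injective.*

*Proof.* Apply (F1) to the system $\mathrm{Hom}^\bullet(Z,C_\alpha)$. For the last assertion, note also that products of injectives are injective. ∎

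If $\mathcal A$ has enough injectives, there are two natural choices of $u:C\to J$.

- **The Ding–Yang step**, performed in all degrees at once. Embed $C^n/B^n(C)$ in an injective $J^n$, and give $J$ the zero differential.
- **Spaltenstein's construction.** Let $J=\varprojlim E_m$, where $(E_m)$ is a Spaltenstein tower of resolutions of the truncations $\tau^{\ge-m}C$ [HPSV, Proposition 2.3]. Then $J$ is DG-injective by (F1). The map $u$ is monic on cohomology because $H^n(C)\to H^n(J)\to H^n(E_m)$ is invertible for $n\ge-m$.

With the second choice, $\eta_1$ is Spaltenstein's candidate resolution. Each later successor step applies his construction to the remaining error. Continuing a tower transfinitely in this way is reminiscent of the long homology localization tower of Dror and Dwyer [DD].

## 3. Convergence

The key result does not require enough injectives.

**Proposition 2.** *Let $G$ control $\mathcal P$. Consider a killing tower such that $\mathrm{Hom}^\bullet(Z,J_\alpha)$ is acyclic for all $\alpha$ and all $Z\in\widetilde{\mathcal P}$. Then there is an ordinal $\lambda$ of cofinality $\omega$ such that, for every $n$, every chain map $G[-n]\to C_\lambda$ is zero on cohomology.*

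*Proof.* **Step 1: a set of acyclic test complexes.** For $P\in\mathcal P$, consider the canonical maps $G^{(\Lambda)}\to P$ with $\Lambda\subseteq\mathrm{Hom}(G,P)$. Let $\mathrm{Cov}(P)$ be the set of those that are epimorphisms.

Given any epimorphism $N\to P$, some member of $\mathrm{Cov}(P)$ lifts to $N$. To see this, take $\Lambda$ to be the set of all maps $G\to P$ that lift to $N$. These maps are jointly epic by (P2).

Put $P_0=\Omega_0=G$. A *branch* is a finite or infinite sequence $b=(e_1,e_2,\dots)$ with

$$(e_i:P_i\to\Omega_{i-1})\in\mathrm{Cov}(\Omega_{i-1}),\qquad\Omega_i=\ker e_i.$$

By (P1), every $\Omega_i$ lies in $\mathcal P$. The finite branches form a set, and hence so do the infinite ones.

For a branch $b$, let $Z(b,n)$ be the complex

$$\cdots\to P_2\to P_1\to G\to0,$$

with $G$ in degree $n$. It contains $G[-n]$ as a subcomplex. If $b$ is infinite, then $Z(b,n)\in\widetilde{\mathcal P}$. If $b$ has finite length $r$, the complex begins with $P_r$, and $H^{n-r}Z(b,n)=\Omega_r$.

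**Step 2: persistent maps factor through test complexes.** Call a chain map into $C_\alpha$ *persistent* if it lifts to a chain map into $C_\beta$ for every $\beta\ge\alpha$.

Let $b$ have finite length $r$, and let $f:Z(b,n)\to C_\alpha$ be persistent. We claim that $f$ has a persistent extension to $Z(b',n)$ for some one-step prolongation $b'$ of $b$.

Fix $\beta\ge\alpha$. Lift $f$ to $C_{\beta+1}$, and let $g$ be the resulting map to $C_\beta$. By (1), $g$ is zero on cohomology, so it sends $\Omega_r$ into $B^{n-r}(C_\beta)$. Pull back the epimorphism $C_\beta^{n-r-1}\to B^{n-r}(C_\beta)$ to $\Omega_r$. Step 1 then gives

$$(e:P_{r+1}\to\Omega_r)\in\mathrm{Cov}(\Omega_r),\qquad h:P_{r+1}\to C_\beta^{n-r-1},\qquad dh=g|_{\Omega_r}\circ e.$$

Thus $h$ extends $g$ to a chain map on $Z(b',n)$, where $b'=(b,e)$.

Now consider all pairs $(b',f')$ in which $b'$ is a one-step prolongation of $b$ and $f':Z(b',n)\to C_\alpha$ extends $f$. These pairs form a set. Those for which $f'$ lifts to $C_\beta$ form a nonempty subset, which decreases with $\beta$. By (F3), some pair lies in all these subsets. This proves the claim.

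Starting with the empty branch and iterating, we find that *every persistent map $G[-n]\to C_\alpha$ extends to $Z(b,n)$ for some infinite branch $b$.*

**Step 3: the stable images become constant.** Put

$$M_\alpha^n=[G[-n],C_\alpha]=H^n\mathrm{Hom}(G,C_\alpha),\qquad N_\alpha^n=\bigcap_{\beta\ge\alpha}\mathrm{im}(M_\beta^n\to M_\alpha^n).$$

Every representative of a class in $N_\alpha^n$ is persistent. Indeed, $\mathrm{Hom}(G,C_\beta)\to\mathrm{Hom}(G,C_\alpha)$ is degreewise surjective, so coboundaries lift to coboundaries.

Consider the set

$$W^n=\bigsqcup_{b\text{ infinite}}[Z(b,n),X],$$

which does not depend on $\alpha$. By Lemma 1, each of its elements lifts uniquely to $[Z(b,n),C_\alpha]$. Restriction to $G[-n]$ gives maps $w_\alpha:W^n\to M_\alpha^n$, compatible with the transition maps. Compatibility gives $\mathrm{im}\,w_\alpha\subseteq N_\alpha^n$, and Step 2 gives equality.

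The equivalence relations $\{(x,y):w_\alpha x=w_\alpha y\}$ on $W^n$ decrease with $\alpha$. By (F3), there is an $\alpha_0$ from which on they are constant, simultaneously for all $n$. Consequently,

$$N_\beta^n\to N_{\alpha_0}^n\ \text{ is bijective for all }\beta\ge\alpha_0\text{ and all }n.\tag{2}$$

**Step 4: passage to the limit.** By (F3), we can choose $\alpha_0<\alpha_1<\cdots$ such that

$$\mathrm{im}(M^n_{\alpha_{m+1}}\to M^n_{\alpha_m})=N^n_{\alpha_m}\qquad\text{for all }m,n.$$

Let $\lambda=\sup_m\alpha_m$. Then $\mathrm{Hom}(G,C_\lambda)$ is the limit of the tower of surjections $\mathrm{Hom}(G,C_{\alpha_m})$. The cohomology towers satisfy the Mittag-Leffler condition, so the Milnor sequence gives

$$M_\lambda^n\cong\varprojlim_mM^n_{\alpha_m}=\varprojlim_mN^n_{\alpha_m}\cong N^n_{\alpha_0}.$$

The last isomorphism follows from (2). Since $w_{\alpha_0}$ has image $N^n_{\alpha_0}$, the map $w_\lambda:W^n\to M_\lambda^n$ is surjective.

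Every map $G[-n]\to C_\lambda$ therefore factors, up to homotopy, through an acyclic complex. Hence it is zero on cohomology. ∎

The next lemma is needed only when $\mathcal T\ne\mathcal A$.

**Lemma 3.** *Suppose $\mathcal A$ has enough injectives. Let $\mathcal T$ be a Serre subcategory containing all countable derived products of degree greater than $k$. In an injective killing tower, $H^n(C_\lambda)\in\mathcal T$ for every $n$ and every $\lambda$ of cofinality $\omega$.*

*Proof.* Fix $n$, put $a=n-k-2$, and choose a strictly increasing sequence $(\alpha_m)$ cofinal in $\lambda$.

Choose a monic quasi-isomorphism from the brutal truncation $\sigma^{\ge a}X$ to a complex of injectives concentrated in degrees $\ge a$. Push it out along $\sigma^{\ge a}X\subseteq X$. This gives a monic quasi-isomorphism $X\to X'$ with $X'^i$ injective for $i\ge a$.

Since $I_\lambda$ is DG-injective, $\eta_\lambda$ extends to a chain map $X'\to I_\lambda$. Put

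$$D_m=\mathrm{Fib}(X'\to I_\lambda\to I_{\alpha_m}).$$

The natural maps $C_{\alpha_m}\to D_m$ and $C_\lambda\to\mathrm{Fib}(X'\to I_\lambda)=\varprojlim D_m$ are quasi-isomorphisms. The maps $D_{m+1}\to D_m$ are degreewise split epimorphisms, and they are zero on cohomology by (1).

By (F2), it suffices to show that $1-t$ has kernel and cokernel in $\mathcal T$ on $H^i(\prod D_m)$, for $i=n-1$ and $i=n$.

Put $D'_m=\sigma^{\ge a}D_m$. These are complexes of injectives with a common lower bound, and $H^i(\prod D'_m)=H^i(\prod D_m)$ because $i>a$. Consider the hypercohomology spectral sequence of $\prod:\mathcal A^{\mathbb N}\to\mathcal A$:

$$E_2^{p,q}=\prod\nolimits_m^{(p)}H^q(D'_m)\ \Longrightarrow\ H^{p+q}\Bigl(\prod_mD'_m\Bigr).$$

It gives a finite filtration of $H^i(\prod D_m)$. The map $t$ is the projection $\prod_mD'_m\to\prod_mD'_{m+1}$ followed by the product of the transition maps. Both factors induce maps of spectral sequences, so $t$ preserves the filtration.

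Let $p+q=i$. If $p>k$, then $E_2^{p,q}\in\mathcal T$. If $p\le k$, then $q>a$, so $H^q(D'_m)=H^q(D_m)$ and $t$ acts as zero on $E_2^{p,q}$.

Thus each graded piece of the filtration either lies in $\mathcal T$ or has $1-t$ acting as the identity. The snake lemma finishes the proof. ∎

**Proof of Theorem A.** Let $G$ control $\mathcal T$, and take $\lambda$ from Proposition 2 with $\mathcal P=\mathcal T$. By Lemma 3, $H^n(C_\lambda)\in\mathcal T$. By (P2), some composite

$$G^{(\Lambda)}\to\ker(d^n_{C_\lambda})\to H^n(C_\lambda)$$

is an epimorphism. Each of its components is zero by Proposition 2. Hence $C_\lambda$ is acyclic, and $\eta_\lambda$ is a DG-injective resolution by Lemma 1.

In case 1, the object $0$ controls $\mathcal T=0$, and Lemma 3 applies with $\lambda=\omega$.

In case 2, let $G$ be a generator. Then $\mathcal A$ is well-powered, and an injective containing the product of all quotients of $G$ is a cogenerator. By the special adjoint functor theorem, the limit-preserving functor $\mathrm{Hom}(G,-)^\Lambda$ is representable. So the copowers of $G$ exist, and $G$ controls $\mathcal T=\mathcal A$. ∎

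## 4. Proofs of the corollaries

**Proof of Corollary B.** Let $\mathcal L$ be the smallest subcategory in the statement. It consists of K-injective complexes.

Conversely, let $X$ be K-injective, and use the Ding–Yang step to build a killing tower on $X$. Each $J_\alpha$ is a product of shifted injectives, so it lies in $\mathcal L$. The quasi-isomorphism $X\to K_\lambda[1]$ from Theorem A is a homotopy equivalence. It therefore suffices to prove by induction that every $K_\mu$ lies in $\mathcal L$. Only the limit step needs an argument.

For an inverse system $L=(L_\alpha)_{\alpha<\mu}$, let $T(L)$ be the product totalization of the standard complex

$$\prod_{\alpha_0}L_{\alpha_0}\to\prod_{\alpha_0<\alpha_1}L_{\alpha_0}\to\prod_{\alpha_0<\alpha_1<\alpha_2}L_{\alpha_0}\to\cdots.$$

Take $K=(K_\alpha)_{\alpha<\mu}$. By induction, the totalization of the first $m$ columns lies in $\mathcal L$ for every $m$. Hence $T(K)\in\mathcal L$ by (F2). We show that the augmentation $K_\mu\to T(K)$ is a homotopy equivalence.

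For $\gamma\le\mu$, let $Q_\gamma$ be the cone of the augmentation

$$K_\gamma\to T\bigl((K_{\min(\alpha,\gamma)})_{\alpha<\mu}\bigr).$$

The $Q_\gamma$ form a continuous inverse system with $Q_0=0$, and each $Q_{\gamma+1}\to Q_\gamma$ is a degreewise split epimorphism. Up to shift, its kernel is the totalized augmented cochain complex, with coefficients in $J_\gamma$, of the full simplex on the nonempty set $\{\alpha:\gamma<\alpha<\mu\}$. This kernel is contractible.

By (F1), $\mathrm{Hom}^\bullet(Z,Q_\mu)$ is acyclic for every complex $Z$. Thus $Q_\mu$ is contractible, and $K_\mu\in\mathcal L$.

Finally, let $E$ be an injective cogenerator. Any injective $I$ is a summand of a power $P$ of $E$, and $I\times P^{\mathbb N}\cong P^{\mathbb N}$. So a strictly full triangulated subcategory that contains $E$ and is closed under products contains $I$. ∎

**Proof of Corollary C.** By duality, it suffices to treat the case of a generator. Every object is a quotient of an object of $\mathcal X$, so there is a generator $G\in\mathcal X$. The class $\mathcal X$ is closed under coproducts and under kernels of epimorphisms between its objects. Hence $G$ controls $\mathcal X$.

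Given a complex $X$, build a killing tower by embedding $C_\alpha^n/B^n(C_\alpha)$ in some $J_\alpha^n\in\mathcal Y$ and giving $J_\alpha$ the zero differential. Since $\mathrm{Ext}^1(\mathcal X,\mathcal Y)=0$, the complex $\mathrm{Hom}^\bullet(Z,J_\alpha)$ is acyclic for all $Z\in\widetilde{\mathcal X}$.

As $G$ is a generator, Proposition 2 gives an acyclic $C_\lambda$. By Lemma 1 and the closure of $\mathcal Y$ under products, $K_\lambda\in\mathrm{dg}\mathcal Y$. Thus every $X$ fits in an exact sequence

$$0\to K_\lambda\to C_\lambda\to X\to0$$

with acyclic middle term and kernel in $\mathrm{dg}\mathcal Y$. By the reduction in [HPSV, §8.2], the existence of such sequences for all $X$ implies that $(\widetilde{\mathcal X},\mathrm{dg}\mathcal Y)$ is complete. That reduction requires no exactness of products. ∎

## 5. The counterexample: proof of Theorem D

All vector spaces in this section are over $\mathbb F_2$. Let $FV=V^{**}$ be the double dual, an exact covariant functor. If $V$ is finite then $|FV|=|V|$, and if $V$ is infinite then $|FV|=2^{2^{|V|}}$.

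**Lemma 4.** *There is no family of vector spaces $(Y^n)_{n\in\mathbb Z}$ with exact sequences*

$$0\to FY^{n-1}\to Y^n\to\mathbb F_2\to0\qquad(n\in\mathbb Z).$$

*Proof.* Such a family would give an infinite descending sequence of cardinals $|Y^0|>|Y^{-1}|>\cdots$. ∎

We will show that a resolution of $X$ would produce such a family. The idea resembles the familiar use of Lambek's lemma and Cantor's theorem to rule out a terminal coalgebra for the power set functor.

### The category

An object of $\mathcal B$ is a vector space $M$ with a linear map

$$\delta:M\to FM\qquad\text{such that}\qquad F\delta\circ\delta=0.$$

A morphism is a linear map $f$ with $\delta f=Ff\circ\delta$. This is an instance of the trivial extension construction of [FGR]. Let $S=(\mathbb F_2,0)$.

*Exactness and colimits.* Since $F$ is exact, the kernel of the linear map underlying a morphism inherits a structure map. For any small diagram $(M_j)$ with vector space colimit $M$, the maps $M_j\to FM_j\to FM$ induce a map $\delta:M\to FM$. The identity $F\delta\circ\delta=0$ holds because it holds after restriction to each $M_j$.

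Thus kernels and colimits are computed on underlying vector spaces. Bijective morphisms are isomorphisms. It follows that $\mathcal B$ is abelian, cocomplete, AB5 and well-powered, and that $S$ is simple.

*Injectives.* For a vector space $V$, define

$$\Gamma V=V\oplus FV,\qquad\delta(v,z)=(z,0)\in FV\oplus F^2V=F(\Gamma V).$$

This is an object of $\mathcal B$. A linear map $(f,g):M\to\Gamma V$ is a morphism exactly when $g=Ff\circ\delta$ and $Fg\circ\delta=0$. The second equation follows from the first. Hence

$$\mathrm{Hom}_{\mathcal B}(M,\Gamma V)\cong\mathrm{Hom}_{\mathbb F_2}(M,V).$$

So each $\Gamma V$ is injective, and $\Gamma\mathbb F_2$ is a cogenerator. The map $(1,\delta):M\to\Gamma M$ embeds any object in an injective.

*Products.* Since $\Gamma$ is a right adjoint, $\Gamma(\prod V_j)$ is the product of the objects $\Gamma V_j$. Given arbitrary objects $M_j$, write each as the kernel of a morphism $\Gamma V_j\to\Gamma V'_j$. The kernel of the induced morphism $\Gamma(\prod V_j)\to\Gamma(\prod V'_j)$ is their product. Thus $\mathcal B$ is complete.

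*The basic exact sequence.* Put $sM=\ker\delta=\mathrm{Hom}_{\mathcal B}(S,M)$. The image of $\delta$ lies in $\ker F\delta=F(sM)$. We obtain a natural exact sequence of vector spaces

$$0\to sM\to M\xrightarrow{\delta}F(sM)\to qM\to0,\tag{3}$$

which defines an additive functor $q$. For $M=\Gamma V$, the middle map is the projection $V\oplus FV\to FV$. Every injective is a summand of some $\Gamma V$, so *$q$ vanishes on injectives*.

### Proof of part 1

Suppose $X\to I$ is a quasi-isomorphism and all terms of $I$ are injective. By (3), there is an exact sequence of complexes of vector spaces

$$0\to sI\to I\to F(sI)\to0.$$

Put $Y^n=H^n(sI)$. Since $F$ is exact, the long exact sequence reads

$$\cdots\to H^{n-1}(I)\to FY^{n-1}\to Y^n\to H^n(I)\to\cdots.$$

Because $sX=X$, the map $X\to I$ lands in $sI$. Therefore $Y^n\to H^n(I)=\mathbb F_2$ is surjective for every $n$. This contradicts Lemma 4. ∎

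### Proof of part 2

Suppose the morphisms $S\to X$ in $D(\mathcal B)$ have a set of representatives. Since $X[n]\cong X$, each

$$Y^n=\mathrm{Hom}_{D(\mathcal B)}(S,X[n])$$

is then a vector space whose elements form a set.

Call a monic quasi-isomorphism an *enlargement*. Any quasi-isomorphism $X'\to X''$ becomes an enlargement after the contractible complex $\mathrm{cone}(1_{X'})$ is added to its target. An enlargement $X\to X'$ gives linear maps

$$\theta_{X'}:H^n(sX')=[S,X'[n]]\to Y^n,$$

compatible with maps under $X$. We need four observations.

**(a)** Every element of $Y^n$ lies in the image of some $\theta_{X'}$. This is the calculus of fractions.

**(b)** Every element of $\ker\theta_{X'}$ is killed by some enlargement $X'\to X''$. This too is the calculus of fractions.

**(c)** For any $X'$ and $n$, some enlargement $X'\to X''$ induces zero on $qX'^n$. To construct it, embed $X'^n$ in an injective $I$. Write $D^n(M)$ for the complex $M\xrightarrow{1}M$ in degrees $n,n+1$. Push out $D^n(X'^n)\to D^n(I)$ along the canonical map $D^n(X'^n)\to X'$. The result is an enlargement with $X''^n=I$, and $qI=0$.

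**(d)** Any set of enlargements $X'\to X'_j$ maps, under $X'$, to a single enlargement. Indeed, their wide pushout is computed in vector spaces. It contains $X'$, with acyclic quotient $\bigoplus_jX'_j/X'$.

Using (a)–(d), choose successive enlargements $X=X_0\to X_1\to X_2\to\cdots$ such that, in every degree:

- $\theta_{X_1}$ is surjective;
- $X_m\to X_{m+1}$ kills $\ker\theta_{X_m}$ and induces zero on $qX_m$, for all $m\ge1$.

The first condition is where we use that the $Y^n$ are sets.

Choose a linear section of $\theta_{X_1}$ and carry it along the sequence. For $m\ge1$ this gives decompositions

$$H^n(sX_m)=Y^n\oplus\ker\theta_{X_m},$$

in which the transition maps are $1\oplus0$. Since $F$ is additive and exact, it follows that

$$\varinjlim_mH^n(sX_m)\cong Y^n,\qquad\varinjlim_mH^n(F(sX_m))\cong FY^n.$$

Apply (3) to each $X_m$ and take the colimit in complexes of vector spaces. The last term disappears, leaving a short exact sequence. Its long exact sequence is

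$$\cdots\to H^{n-1}(X)\to FY^{n-1}\to Y^n\to H^n(X)\to\cdots.$$

Again $Y^n\to H^n(X)=\mathbb F_2$ is surjective, because $sX_0=X_0$. This contradicts Lemma 4. ∎

### The remaining assertions

Part 1 answers (Q.1). The cotorsion pair $(\mathcal B,\mathrm{Inj}\,\mathcal B)$ is complete and hereditary. If $(\widetilde{\mathcal B},\mathrm{dg}\,\mathrm{Inj}\,\mathcal B)$ were complete, then $X$ would embed in a DG-injective complex with acyclic quotient, contrary to part 1. This answers Gillespie's question.

A K-injective resolution $X\to I$ would identify $\mathrm{Hom}_{D(\mathcal B)}(S,X)$ with the set $[S,I]$. A model structure whose weak equivalences are the quasi-isomorphisms would make $D(\mathcal B)$ locally small. Both contradict part 2. ∎

## 6. Relative resolutions: proof of Theorem E

A class of objects is *preenveloping* if every object $M$ has a map to a member of the class through which all maps from $M$ to members of the class factor. An *injective class* $\mathcal I$ is a preenveloping class closed under products and summands. A chain map is an *$\mathcal I$-weak equivalence* if $\mathrm{Hom}(-,I)$ sends it to a quasi-isomorphism for every $I\in\mathcal I$.

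We use the duals of two results of Christensen and Hovey [CH, Lemma 2.4 and Theorem 2.2]; see also [HPSV, Theorem 7.10].

- A complex $Q$ is $\mathcal I$-fibrant if and only if its terms lie in $\mathcal I$ and $[Z,Q]=0$ whenever $Z\to0$ is an $\mathcal I$-weak equivalence.
- The $\mathcal I$-injective model structure exists if and only if every complex has an $\mathcal I$-weak equivalence to an $\mathcal I$-fibrant complex.

### Proof of part 1

The maps $M\to R^{\mathrm{Hom}(M,R)}$ show that $\mathcal I$ is an injective class. Put $\mathfrak m=(2,\varepsilon)$. Then $R/\varepsilon R=\mathbb Z$, and the annihilator of $\mathfrak m$ in $R$ is $\varepsilon R\cong R/\mathfrak m=\mathbb F_2$.

For $I\in\mathcal I$, put $V(I)=\mathrm{Hom}_R(I,\mathbb Z)$. Since there is no measurable cardinal, the Specker–Łoś theorem [Fu, §94] says that

$$V(R^\Lambda)=\mathrm{Hom}_{\mathbb Z}(\mathbb Z^\Lambda,\mathbb Z)$$

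is free on the coordinate projections. The following statements therefore hold for $I=R^\Lambda$, and they pass to summands:

- $V(I)$ is torsion-free;
- $\mathrm{Hom}_R(I,R)\to V(I)$ is surjective;
- the evaluation map $I/\mathfrak mI\to(V(I)/2V(I))^*$ is bijective.

As $\mathrm{Hom}_R(I,\varepsilon R)=(I/\mathfrak mI)^*$, we obtain an exact sequence, natural in $I\in\mathcal I$:

$$0\to(V(I)/2V(I))^{**}\to\mathrm{Hom}_R(I,R)\to V(I)\to0.\tag{4}$$

Let $X$ have zero differential and $X^n=\mathbb F_2^{(\mathbb N)}$ for all $n$. Suppose $X\to Q$ is an $\mathcal I$-weak equivalence with every $Q^n\in\mathcal I$. Place $\mathrm{Hom}_R(Q^n,R)$ in homological degree $n$. Then $H_n\mathrm{Hom}_R(Q,R)\cong\mathbb F_2^{\mathbb N}$ for all $n$.

Put $U_n=H_n(V(Q))$ and $W_n=H_n(V(Q)/2V(Q))$. From (4) we get exact sequences

$$U_{n+1}\to W_n^{**}\to\mathbb F_2^{\mathbb N}\to U_n\to W_{n-1}^{**}.\tag{5}$$

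Hence $4U_n=0$. Since $V(Q)$ is torsion-free, $U_n/2U_n$ embeds in $W_n$. Together these give $|U_n|\le|W_n|^2$.

If $W_n$ were finite, then (5) would make $\mathbb F_2^{\mathbb N}$ finite. So every $W_n$ is infinite, and (5) gives

$$2^{2^{|W_n|}}\le|W_{n+1}|\cdot2^{\aleph_0}.$$

The left side exceeds both $2^{\aleph_0}$ and $|W_n|$. Thus $|W_n|<|W_{n+1}|$ for every $n\in\mathbb Z$, which is impossible. So $X$ has no $\mathcal I$-fibrant replacement. ∎

### Proof of part 2

This part adapts a known method for passing from approximations to adjoints ([Ne], [CGR]).

Under Vopěnka's principle, a class closed under products and retracts in a locally presentable category is preenveloping [AR, Theorem 6.26]. This applies to the $\mathcal I$-fibrant complexes in $\mathrm{Ch}(\mathcal A)$. They are also closed under shifts and under $\mathrm{Fib}$.

Choose fibrant preenvelopes $f:X\to Q$ and $g:\mathrm{cone}(f)\to Q'$. Let $c:Q\to\mathrm{cone}(f)$ and $p:\mathrm{Fib}(gc)\to Q$ be the canonical maps. From now on, work in $K(\mathcal A)$.

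Since $gcf=0$, we can write $f=pf'$. Since $\mathrm{Fib}(gc)$ is fibrant, $f'=vf$ for some $v$. Put $e=pv$, so that $ef=f$.

Suppose $h:Q\to Y$ has fibrant target and $hf=0$. Then $h$ factors through $c$, hence through $gc$, and so $he=0$. Taking $h=1-e$ shows that $e$ is idempotent.

By the dual of [BN, Proposition 3.2], $e$ splits through the homotopy limit $Q_0$ of $\cdots\xrightarrow{e}Q\xrightarrow{e}Q$. The complex $Q_0$ is fibrant. Write $e=ir$ with $ri=1_{Q_0}$. For every fibrant $Y$, the map

$$(rf)^*:[Q_0,Y]\to[X,Y]$$

is bijective. It is surjective because every map $X\to Y$ has the form $hf=(hi)(rf)$. It is injective because $hrf=0$ implies $hr=hre=0$, and hence $h=0$.

Taking $Y=I[n]$ with $I\in\mathcal I$ shows that $rf:X\to Q_0$ is an $\mathcal I$-weak equivalence. ∎
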